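\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Choquard equation: concentration on spheres]{Choquard and Schr\"odinger--Newton
equations: semiclassical states concentrating on spheres of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct positive solutions of the Choquard equation
\[
 -\eps^2\Delta u+V(x)u=(I_\alpha*u^p)u^{p-1},\qquad x\in\R^N,
\]
that concentrate on a sphere of dimension $k$ as $\eps\to0$, for every $1\le k\le N-1$ and every
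order $\alpha\in(0,N)$ of the Riesz potential. The exponent $p$ can be supercritical. The law that
selects the sphere changes at $\alpha=N-k$. For the Schr\"odinger--Newton equation in $\R^3$ we
determine, up to borderline cases, all the spheres on which radial solutions concentrate. Unlike
its counterpart for the local equation, the criterion involves the values of $V$ in the whole space.
The proofs rely on a penalization scheme in a space of symmetric functions.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of the Hartree equation with an attractive interaction are described by the
\emph{Choquard equation}
\begin{equation}\label{eq:C}
 -\eps^2\Delta u+V(x)u=(I_\alpha*u^p)u^{p-1},\qquad u>0\quad\text{in }\R^N .
\end{equation}
Here $I_\alpha(x)=A_\alpha\abs{x}^{\alpha-N}$ is the Riesz kernel of order $\alpha\in(0,N)$, $V$ is
an external potential and $\eps$ is proportional to the Planck constant; see \cite{MVS3} for a
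survey. The main example, $N=3$ and $\alpha=p=2$, is the \emph{Schr\"odinger--Newton equation}
\begin{equation}\label{eq:SN}
 -\eps^2\Delta u+V(x)u=\Bigl(\frac1{4\pi\abs{x}}*u^2\Bigr)u,\qquad u>0\quad\text{in }\R^3,
\end{equation}
which models self-gravitating quantum matter. By a solution we mean a weak solution
$u\in H^1(\R^N)$ with $\int Vu^2<\infty$. We say that solutions $u_\eps$ \emph{concentrate on a
sphere} $S$ if, as $\eps\to0$, the densities $u_\eps^2/\int u_\eps^2$ converge narrowly to the uniform
probability measure on $S$, and uniformly to $0$ outside every neighbourhood of $S$.

Concentration at points is well understood for \eqref{eq:C}. It was obtained for \eqref{eq:SN} in
\cite{WW,CSS}, at local minima of $V$ for $p\ge2$ in \cite{MVS2} and for $p<2$ in \cite{CT1}, and at
other critical points in \cite{CT2,Se}. For the local equation $-\eps^2\Delta u+Vu=u^p$,
concentration also occurs on sets of positive dimension.

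\begin{theorem}[Ambrosetti--Malchiodi--Ni \cite{AMN}]\label{th:AMN}
Let $p>1$ and let $V\in C^1(\R^N)$ be radial, with $V$ and $\nabla V$ bounded and $\inf V>0$. If
$r^{N-1}V(r)^{\frac{p+1}{p-1}-\frac12}$ has a strict local maximum or minimum at $r_*>0$, then for
small $\eps$ the local equation has a positive radial solution concentrating on $\{\abs x=r_*\}$.
\end{theorem}

This was extended to decaying potentials in \cite{AR} and to curves without symmetry in \cite{DKW}.
Bonheure, Di Cosmo and Van Schaftingen \cite{BDV} obtained spheres of every dimension by a
variational method. Spheres and circles are also known for Schr\"odinger--Poisson systems
\cite{DW,Ru,BDM}. There the Coulomb term is repulsive and the layer is still produced by a local
power.

To our knowledge it has remained open whether the nonlocal attraction in \eqref{eq:C} can produce
concentration on a sphere, and what should then replace the weight of Theorem~\ref{th:AMN}. We
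answer both questions. For the Schr\"odinger--Newton equation the result reads as follows.

\begin{theorem}\label{th:SN}
Let $V\in C(\R^3)$ be radial with $\inf V>0$, and of class $C^1$ near $S=\{\abs x=r_*\}$, $r_*>0$.
Set $\cM(r)=rV(r)^2$.
\begin{enumerate}[(a)]
\item If $\cM$ has a strict local maximum or minimum at $r_*$ and
\begin{equation}\label{eq:shieldSN}
 V(r)>V(r_*)\min\{1,r_*/r\}\qquad\text{for all }r\in[0,\infty)\setminus\{r_*\},
\end{equation}
then for small $\eps$ equation \eqref{eq:SN} has a radial solution $u_\eps$ concentrating on $S$.
\item Conversely, if radial solutions $u_\eps$ of \eqref{eq:SN} concentrate on $S$ along a sequence
$\eps\to0$, then $\cM'(r_*)=0$ and \eqref{eq:shieldSN} holds with $\ge$ in place of $>$. Moreover
$\int u_\eps^2\to4\pi r_*V(r_*)$ and $\eps^2\int\abs{\nabla u_\eps}^2\to0$.
\item If $\cM$ has a strict local minimum at $r_*$, then, whether or not \eqref{eq:shieldSN} holds,
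for small $\eps$ equation \eqref{eq:SN} has a nonradial solution concentrating on a great circle of $S$.
\end{enumerate}
\end{theorem}

Two features have no analogue in Theorem~\ref{th:AMN}. First, the kinetic energy is negligible, so
that the layer is much thicker than $\eps$. Second, the criterion is global. For instance, (a)
applies with $r_*=1$ if $V>1$ for $r\le\frac12$ and $V\ge r^{-1/2}$ for $r\ge\frac12$, with equality
only at $r=1$. By (b), lowering this potential below $1$ in an arbitrarily small ball around the
origin destroys the concentration on $S$.

Our main result, Theorem~\ref{th:main}, treats \eqref{eq:C} for all $N\ge2$, all $\alpha\in(0,N)$ and
spheres of all dimensions $k$. The admissible exponents always include some $p>\frac{N+\alpha}{N-2}$
when $N\ge3$, and they have no upper bound when $k\ge N-2$.

We take from \cite{BDV} the following strategy, which builds on the penalization of del Pino and
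Felmer \cite{DF}. One works with cylindrically symmetric functions, for which the effective dimension
away from the axis is $N-k$. One switches off the nonlinearity outside a neighbourhood of the expected
sphere. Finally one shows with barriers that the solution of the modified problem solves the original
one. A penalization for Choquard equations, designed for concentration at points, was introduced in
\cite{MVS2}. Two new difficulties arise here: the nonlocal potential need not be small far from the
sphere, and there need not be any limit profile at scale $\eps$. We therefore truncate the source
of the potential at a prescribed height, and we study measures instead of profiles.

We do not treat potentials with $\inf V=0$, nor manifolds without symmetry. Local maxima of the weight
are treated only for \eqref{eq:SN}.

\section{Assumptions and main result}\label{sec:main}

Let $N\ge2$, $\alpha\in(0,N)$ and $1\le k\le N-1$. We set
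\[
 n=N-k,\qquad \beta=\min\{\alpha,n\},
\]
and write $x=(x',x'')\in\R^{n-1}\times\R^{k+1}$. A function or a set is \emph{cylindrical} if it
depends only on $z(x)=(x',\abs{x''})\in\R^n$. For $y''\ne0$, let $S_y=\{x:z(x)=z(y)\}$ be the
$k$-sphere through $y$ and $\sigma_y$ its uniform probability measure. Then
$d(x,y):=\abs{z(x)-z(y)}=\dist(x,S_y)$.

\subsection{The potential}
Let $\tau$ be either the identity or the map $(x',x'')\mapsto(-x',x'')$. We call \emph{symmetric} the
functions and sets that are cylindrical and $\tau$-invariant. We assume that
\begin{itemize}
\item[$(V)$] $V\in C(\R^N)$ is symmetric and $V_0:=\inf V>0$.
\end{itemize}

\subsection{The exponent}
We assume that
\begin{itemize}
\item[$(p)$] either $(n-2)p<n+\beta<np$, or $p=2$ and $\alpha\ge n$.
\end{itemize}
For $\alpha<n$ this is exactly the range in which the autonomous Choquard equation in $\R^n$ has a
ground state \cite{MVS1}. For $\alpha\ge n$ it means that $p\ge2$ and $(n-2)p<2n$.

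\subsection{The auxiliary potential}
Define
\begin{equation}\label{eq:M}
 \cM(x)=\abs{x''}^{k(p-1)-(\alpha-\beta)}\,V(x)^{\frac{n+\beta-(n-2)p}2}.
\end{equation}
A symmetric function which concentrates on $S_x$ also concentrates on $S_{\tau x}$. To account for
this, let $\gamma=p-1$ if $\alpha\le n$ and $\gamma=p-2$ if $\alpha>n$, and put $\cM_\tau(x)=\cM(x)$ if
$\tau x=x$ and $\cM_\tau(x)=2^\gamma\cM(x)$ otherwise. This function is lower semicontinuous. We assume that
\begin{itemize}
\item[$(\Lambda)$] there is a bounded open symmetric set $\Lambda\neq\emptyset$, with $x''\ne0$ on
$\bar\Lambda$, such that the set $Z$ of minimum points of $\cM_\tau$ in $\bar\Lambda$ is contained in
$\{x\in\Lambda:\tau x=x\}$.
\end{itemize}
We write $m=\min_{\bar\Lambda}\cM_\tau$. If $\tau$ is the identity, $(\Lambda)$ says that
$\inf_\Lambda\cM<\inf_{\partial\Lambda}\cM$. Suppose instead that $V$ is radial and that the restriction of
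$\cM$ to $\{x'=0\}$, as a function of $\abs{x''}$, has a strict local minimum at $r_*$. If $k=N-1$ or
$\gamma>0$, then $(\Lambda)$ holds for $\tau(x',x'')=(-x',x'')$ and a thin tubular neighbourhood of
$Z=\{x'=0,\ \abs{x''}=r_*\}$.

\subsection{The global condition}
When $\alpha>n$, the potential $I_\alpha*\sigma_y$ is continuous (Lemma~\ref{lem:K}) and constant on
$S_y$. Let $U_y$ be its multiple that equals $1$ on $S_y$. Our last assumption is
\begin{itemize}
\item[$(U)$] if $p=2$ and $\alpha>n$, then $V>V(y)\,U_y$ in $\R^N\setminus S_y$ for every $y\in Z$.
\end{itemize}
Proposition~\ref{prop:nec} shows that the corresponding weak inequality is necessary.

\begin{theorem}\label{th:main}
Assume $(V)$, $(p)$, $(\Lambda)$ and $(U)$. For every small $\eps>0$, equation \eqref{eq:C} has a
symmetric solution $u_\eps$. Every sequence $\eps\to0$ has a subsequence along which $u_\eps$
concentrates on a sphere $S_{x_0}$ with $x_0\in Z$. Along this subsequence, for each $\delta>0$ there are
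$C,c>0$ such that, for $\eps$ small and $\dist(x,S_{x_0})\ge\delta$,
\[
 u_\eps(x)\le
 \begin{cases}
  C\exp\bigl(-c\dist(x,S_{x_0})/\eps\bigr)&\text{if }p\ge2,\\
  C\eps^{c}(1+\abs x)^{-\frac{N-\alpha}{2-p}}&\text{if }p<2.
 \end{cases}
\]
\end{theorem}

For \eqref{eq:SN} one finds $\cM=\abs{x''}V^2$ both for $k=1$ and for $k=2$. If $k=1$, then $\alpha=n$,
$\gamma=1$ and $(U)$ is void, which gives Theorem~\ref{th:SN}(c). If $k=2$, then
$U_y(x)=\min\{1,\abs y/\abs x\}$, which gives Theorem~\ref{th:SN}(a) at minima.

Section~\ref{sec:pen} sets up the penalized problem, Section~\ref{sec:asy} locates its solutions, and
Section~\ref{sec:bar} removes the penalization. Section~\ref{sec:quad} completes the proof of
Theorem~\ref{th:SN}. Constants denoted by $C$ or $c$ are positive and independent of $\eps$.

\section{The penalization scheme}\label{sec:pen}

\subsection{The reduced kernel}
Fix a compact symmetric neighbourhood $Y$ of $\bar\Lambda$ on which $x''\ne0$. For $y\in Y$ let
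$K(x,y)=(I_\alpha*\sigma_y)(x)$. If $f$ is cylindrical and supported in $Y$, then
$(I_\alpha*f)(x)=\int K(x,y)f(y)\,dy$.

\begin{lemma}\label{lem:K}
One has $K(x,y)\le A_\alpha d(x,y)^{\alpha-N}$. There is $c_0>0$ such that, as $d=d(x,y)\to0$,
uniformly in $y\in Y$,
\[
 K(x,y)=(c_0+o(1))\,\abs{y''}^{\alpha-\beta-k}\times
 \begin{cases} d^{\alpha-n}&\text{if }\alpha<n,\\ \log(1/d)&\text{if }\alpha=n,\\ 1&\text{if }\alpha>n.\end{cases}
\]
If $\alpha>n$, then $K$ is continuous on $\R^N\times Y$, and $K(x,y)^2\le K(x,x)K(y,y)$ on $Y\times Y$,
with equality only if $S_x=S_y$.
\end{lemma}

\begin{proof}
Let $e\in\mathbb S^k$ and let $\omega_k$ be the measure of $\mathbb S^k$. Then
\[
 K(x,y)=\frac{A_\alpha}{\omega_k}\int_{\mathbb S^k}
 \bigl(d^2+\abs{x''}\abs{y''}\abs{\theta-e}^2\bigr)^{\frac{\alpha-N}2}\,d\theta ,
\]
which gives the first bound. If $\alpha<n$, that is $N-\alpha>k$, we dilate the sphere around $e$ by the
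factor $(\abs{x''}\abs{y''})^{1/2}/d$ and use dominated convergence. The integral is then equivalent to
$\abs{y''}^{-k}d^{\alpha-n}\int_{\R^k}(1+\abs\vartheta^2)^{(\alpha-N)/2}d\vartheta$. If $\alpha=n$, the
dilated integral diverges logarithmically and extends to $\abs\vartheta\sim1/d$, which gives the second
case. If $\alpha>n$, then $\abs{\theta-e}^{\alpha-N}$ is integrable and dominated convergence applies
directly. In that case $K(x,y)$ is the mutual Riesz energy of $\sigma_x$ and $\sigma_y$. The mutual energy
is a scalar product on signed measures of finite energy \cite[Chapter~I]{La}, whence the last assertion.
\end{proof}

For $f\ge0$ on $\R^n$, put $B(f)=\iint\abs{y-\tilde y}^{\alpha-n}f(y)f(\tilde y)$ if $\alpha<n$, and
$B(f)=(\int f)^2$ if $\alpha\ge n$. By $(p)$ and the Hardy--Littlewood--Sobolev and Sobolev inequalities,
\[
 C_*=\sup\bigl\{B(\abs w^p):\norm w_{H^1(\R^n)}=1\bigr\}
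\]
is finite. By rearrangement \cite{LL} and density, it is enough to take $w\in C_c^\infty$ radial and
nonnegative. If $p=2$ and $\alpha\ge n$, then $C_*=1$ and the supremum is not attained. We set
$c_*=c_0\omega_k^{2-p}C_*$,
\[
 \kappa_\eps=c_*\eps^\beta\quad\text{if }\alpha\ne n,\qquad
 \kappa_\eps=c_*\eps^n\abs{\log\eps}\quad\text{if }\alpha=n,
\]
and
\[
 \norm v_\eps^2=\eps^{-n}\int_{\R^N}\bigl(\eps^2\abs{\nabla v}^2+Vv^2\bigr),\qquad
 D_\eps(f,\tilde f)=\frac{1}{\eps^n\kappa_\eps}\int_{\R^N}(I_\alpha*f)\tilde f .
\]
We write $D_\eps(f)=D_\eps(f,f)$. The form $D_\eps$ is a scalar product, and
$D_\eps(f)\le D_\eps(\tilde f)$ if $\abs f\le\tilde f$.

Let $\bar\beta=\alpha$ if $\alpha<n$. Otherwise fix $\bar\beta\in(0,n)$ with $(n-2)p<n+\bar\beta$. Then
$q=2np/(n+\bar\beta)$ satisfies $q>2$ and $(n-2)q<2n$. Put $[u]_s=(\eps^{-n}\int\abs u^s)^{1/s}$, and let
$[u]=[u]_q$ if $\alpha<n$ and $[u]=[u]_q+[u]_p$ if $\alpha\ge n$.

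\begin{lemma}\label{lem:est}
If $u$ is cylindrical and supported in $Y$, then for $\eps$ small and $0<t\le1$,
\begin{gather}
 [u]\le C\norm u_\eps,\qquad D_\eps(\abs u^p)\le C[u]^{2p},\label{eq:HLS}\\
 \kappa_\eps^{-1}I_\alpha*\abs u^p\le
 C\bigl(\norm u_\infty^p\,t^{\bar\beta}+[u]^p\,t^{-(n-\bar\beta)/2}\bigr)\quad\text{in }\R^N.\label{eq:pot}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}, on $\R^N\times Y$ we have
\begin{equation}\label{eq:Kbound}
 \kappa_\eps^{-1}K\le C\eps^{-n}\bigl((d/\eps)^{\bar\beta-n}+1\bigr),
\end{equation}
and the term $1$ can be omitted if $\alpha<n$. On $Y$, the Lebesgue measure projects to a measure
comparable with $dz$. In the variable $z/\eps$, \eqref{eq:HLS} thus follows from the Sobolev and
Hardy--Littlewood--Sobolev inequalities in $\R^n$. For \eqref{eq:pot}, split the integral of the singular
term at $d=\eps t$. On the inner part bound $\abs u$ by its supremum. On the outer part use H\"older's
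inequality with exponents $\frac{2n}{n+\bar\beta}$ and $\frac{2n}{n-\bar\beta}$.
\end{proof}

The next lemma explains the definition of $\cM$.

\begin{lemma}\label{lem:sharp}
Let $x_0\in\bar\Lambda$ and $\theta>0$.
\begin{enumerate}[(i)]
\item There is a neighbourhood of $S_{x_0}$ such that, for $\eps$ small and every cylindrical $v$
supported in it, $D_\eps(\abs v^p)\le(1+\theta)\norm v_\eps^{2p}/\cM(x_0)$.
\item There is a radial $w\in C_c^\infty(\R^n)$, $w\ge0$, $w\not\equiv0$, such that
$v(x)=w\bigl((z(x)-z(x_0))/\eps\bigr)$ satisfies $D_\eps(v^p)\ge(1-\theta)\norm v_\eps^{2p}/\cM(x_0)$ for
$\eps$ small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\abs{x_0''}$ and $l=\eps/\sqrt{V(x_0)}$, and write $v(x)=w((z(x)-z(x_0))/l)$. Suppose that
$\alpha\ne n$. Up to factors that tend to $1$ as the support of $v$ shrinks to $S_{x_0}$,
Lemma~\ref{lem:K} gives
\[
 \eps^n\norm v_\eps^2\simeq\omega_kr^kV(x_0)l^n\norm w_{H^1}^2,\qquad
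 \eps^n\kappa_\eps D_\eps(\abs v^p)\simeq c_0\omega_k^2r^{k+\alpha-\beta}l^{n+\beta}B(\abs w^p).
\]
Therefore
\[
 \frac{D_\eps(\abs v^p)}{\norm v_\eps^{2p}}\simeq\frac1{\cM(x_0)}\,\frac{B(\abs w^p)}{C_*\norm w_{H^1}^{2p}},
\]
and both assertions follow. If $\alpha=n$, write $\log(1/d)=\abs{\log\eps}+\log(\eps/d)$. The first term
gives the same quotient. The second is at most $C(d/\eps)^{\bar\beta-n}$, so it adds at most
$C/\abs{\log\eps}$ to the quotient, as in the proof of \eqref{eq:HLS}. For a fixed $w\in C_c^\infty$ its
contribution is $O(1/\abs{\log\eps})$ in absolute value.
\end{proof}

\subsection{The penalized problem}
Let $a=b=N$ if $p\ge2$. If $p<2$, in which case $\alpha<n$, let $a=n/2$ and $b=(N-\alpha)/(2-p)$. In both
cases $bp>N$; for $p<2$ this follows from $p>\frac{N+\alpha}N>\frac{2N}{2N-\alpha}$. Define the
\emph{truncation height}
\[
 h_\eps(x)=\eps^{-1}\quad\text{if }x\in\Lambda,\qquad
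 h_\eps(x)=\eps^a(1+\abs x)^{-b}\quad\text{if }x\notin\Lambda .
\]
Let $\zeta$ be continuous and nonincreasing, with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Set
\[
 g_\eps(x,s)=s_+^{p-1}\zeta\bigl(s/h_\eps(x)\bigr),\qquad G_\eps(x,s)=p\int_0^sg_\eps(x,t)\,dt .
\]
Thus $0\le sg_\eps\le G_\eps\le\min\{s_+,2h_\eps\}^p$, and $sg_\eps=G_\eps=s^p$ for $0\le s\le h_\eps$. We
omit the variable $x$ from now on. Since $bp>N$,
\begin{equation}\label{eq:out}
 \kappa_\eps^{-1}I_\alpha*(\chi_{\R^N\setminus\Lambda}h_\eps^p)\le C\frac{\eps^{ap}}{\kappa_\eps}(1+\abs x)^{\alpha-N},
 \qquad
 D_\eps(\chi_{\R^N\setminus\Lambda}h_\eps^p)\le C\frac{\eps^{2ap-n}}{\kappa_\eps}.
\end{equation}
Both right-hand sides tend to $0$; for $p<2$ this is because $np>n+\alpha>2\alpha$.

Let $H$ be the Hilbert space of symmetric $v\in H^1(\R^N)$ with $\norm v_\eps<\infty$. We study
\[
 \Phi_\eps(v)=D_\eps(G_\eps(v))\qquad\text{on}\qquad\Sigma_\eps=\{v\in H:\norm v_\eps=1\}.
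\]

\begin{proposition}\label{prop:pen}
The functional $\Phi_\eps$ is of class $C^1$ and attains its maximum on $\Sigma_\eps$. Uniformly on
$\Sigma_\eps$, as $\eps\to0$,
\begin{equation}\label{eq:approx}
 \Phi_\eps(v)=D_\eps(\chi_\Lambda v_+^p)+o(1)\le C,\qquad \Phi_\eps'(v)v=2p\,\Phi_\eps(v)+o(1).
\end{equation}
Given $c>0$, for $\eps$ small the restriction of $\Phi_\eps$ to $\Sigma_\eps$ satisfies the Palais--Smale
condition at all levels $\ge c$. Each critical point $v_\eps$ at such a level is positive, of class $C^1$,
and solves
\begin{equation}\label{eq:P}\tag{$\mathcal P_\eps$}
 -\eps^2\Delta v_\eps+Vv_\eps=W_\eps\,g_\eps(v_\eps),\qquad
 W_\eps=\frac{\lambda_\eps}{\kappa_\eps}\,I_\alpha*G_\eps(v_\eps),
\end{equation}
with $\lambda_\eps=1/\Phi_\eps(v_\eps)+o(1)$.
\end{proposition}

\begin{proof}
Fix $\eps$. For all $v$ we have $G_\eps(v)\le C_\eps(1+\abs x)^{-bp}$ and
\[
 (I_\alpha*G_\eps(v))\,g_\eps(v)\le C_\eps(1+\abs x)^{\alpha-N-b(p-1)}\in L^2(\R^N).
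\]
(For $p<2$ the last exponent equals $-b<-N/2$.) By Rellich's theorem and dominated convergence,
$\Phi_\eps$ is weakly sequentially continuous and of class $C^1$, with
$\Phi_\eps'(v)\psi=2pD_\eps(G_\eps(v),g_\eps(v)\psi)$. For the same reason its gradient maps weakly
convergent sequences to strongly convergent ones. Hence $\Phi_\eps$ has a maximum on the unit ball. Since
$\Phi_\eps$ is nondecreasing along rays, this maximum is attained on $\Sigma_\eps$.

For any $\theta>0$, both $G_\eps(v)$ and $vg_\eps(v)$ differ from $\chi_\Lambda v_+^p$ by at most
\[
 \eps^\theta\chi_\Lambda v_+^{p+\theta}+\chi_{\R^N\setminus\Lambda}(2h_\eps)^p .
\]
If $\theta$ is small, \eqref{eq:HLS} also holds with $p+\theta$ in place of $p$. We apply it to $v$
multiplied by a fixed cut-off function. Together with \eqref{eq:out} this shows that the error tends to
$0$ for the norm $D_\eps^{1/2}$, and \eqref{eq:approx} follows.

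Along a Palais--Smale sequence $(v_j)$ at a level $\ge c$, we have
$\nabla\Phi_\eps(v_j)-(\Phi_\eps'(v_j)v_j)v_j\to0$. The first term converges along a subsequence, and the
coefficient in the second is bounded away from $0$ by \eqref{eq:approx}. So a subsequence of $(v_j)$
converges. A critical point satisfies \eqref{eq:P} with $\lambda_\eps=2p/(\Phi'_\eps(v_\eps)v_\eps)$ against
symmetric test functions, hence against all test functions by averaging. The right-hand side is bounded
and nonnegative. Thus $v_\eps\in W^{2,s}_{\rm loc}$ for all $s<\infty$, and $v_\eps>0$ by the maximum principle.
\end{proof}

\section{Asymptotics of solutions}\label{sec:asy}

With $v_\eps\in\Sigma_\eps$ we associate the probability measure
$\mu_\eps=\eps^{-n}(\eps^2\abs{\nabla v_\eps}^2+Vv_\eps^2)\,dx$. For a fixed $\varphi\in C_c^\infty(\R^N)$,
\begin{equation}\label{eq:cut}
 \norm{\varphi v_\eps}_\eps^2=\int\varphi^2\,d\mu_\eps+O(\eps).
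\end{equation}
Critical points $v_\eps$ of $\Phi_\eps$ on $\Sigma_\eps$, indexed by a sequence $\eps\to0$, are said to be
\emph{localized at} $x_0\in\Lambda$ if
\[
 \mu_\eps\to\sigma_{x_0}\ \text{narrowly}\qquad\text{and}\qquad\Phi_\eps(v_\eps)\to1/\cM(x_0).
\]
The following proof uses the idea of Lions' second concentration-compactness lemma \cite{Li}.

\begin{proposition}[Localization of the maximizers]\label{prop:loc}
Let $v_\eps$ maximize $\Phi_\eps$ on $\Sigma_\eps$. Every sequence $\eps\to0$ has a subsequence along which
$(v_\eps)$ is localized at a point of $Z$.
\end{proposition}

\begin{proof}
At a point of $Z$, the test functions of Lemma~\ref{lem:sharp}(ii) are symmetric and supported in
$\Lambda$. After normalization they are uniformly bounded, so the truncation does not affect them. Hence
\begin{equation}\label{eq:low}
 \liminf\Phi_\eps(v_\eps)\ge1/m .
\end{equation}
Put $f_\eps=\chi_\Lambda v_\eps^p$, so that $\Phi_\eps(v_\eps)=D_\eps(f_\eps)+o(1)$. Along a subsequence,
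$\mu_\eps$ converges vaguely to a symmetric measure $\mu$ of mass at most $1$. It is enough to show that
$\limsup D_\eps(f_\eps)\le1/m$ and that $\mu=\sigma_{x_0}$ for some $x_0\in Z$.

\medbreak\noindent\emph{The case $\gamma>0$.}
Let $S_{x_j}$ be the distinct spheres in $\bar\Lambda$ with $\mu_j:=\mu(S_{x_j})>0$. Fix $\theta>0$. For
the finitely many $j$ with $\mu_j\ge\theta$, Lemma~\ref{lem:sharp}(i) and \eqref{eq:cut} provide open
cylindrical neighbourhoods $O_j$ of $S_{x_j}$, with disjoint closures, such that
\[
 \limsup D_\eps(\chi_{O_j}f_\eps)\le(1+\theta)\,\mu_j^p/\cM(x_j).
\]
The compact set $F=\bar\Lambda\setminus\bigcup O_j$ contains no sphere of mass $\ge\theta$. We can thus
cover it by finitely many cells $Q_i$ of a cubic grid in the variable $z$, so fine that the tripled cells
lie in $Y$ and satisfy $\mu(3Q_i)\le2\theta$. By \eqref{eq:HLS} and \eqref{eq:cut},
\[
 \limsup D_\eps(\chi_{Q_i}f_\eps)\le C\mu(3Q_i)^p,\qquad \sum\nolimits_i\mu(3Q_i)\le C,
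\]
with $C$ independent of $\theta$.

Suppose that $\alpha\le n$. The Sobolev inequality if $p\ge2$, and H\"older's inequality if $p<2$, give
\begin{equation}\label{eq:mass}
 \int f_\eps\le C\eps^{n\min\{1,p/2\}} .
\end{equation}
Hence $\eps^{-n}\kappa_\eps^{-1}(\int f_\eps)^2\to0$, and the interaction between the parts of $f_\eps$ on
two sets at positive distance tends to $0$. Each cell touches at most $3^n$ cells, so
$\limsup D_\eps(\chi_Ff_\eps)\le C\sum_i\mu(3Q_i)^p\le C\theta^{p-1}$. Letting $\theta\to0$ we obtain
\[
 \limsup D_\eps(f_\eps)\le\sum\nolimits_j\mu_j^p/\cM(x_j).
\]
If $\alpha>n$ and $p>2$, the triangle inequality gives
$\limsup D_\eps(\chi_Ff_\eps)^{1/2}\le C\theta^{p/2-1}$, and then
\[
 \limsup D_\eps(f_\eps)^{1/2}\le\sum\nolimits_j\mu_j^{p/2}\cM(x_j)^{-1/2}.
\]
In both cases, since $\sum\mu_j\le1$, we get with \eqref{eq:low}
\[
 1/m\le\limsup D_\eps(f_\eps)\le\max_j\,\mu_j^\gamma/\cM(x_j).
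\]
If $\tau x_j\ne x_j$, then $\mu_j\le\frac12$ by symmetry, and $\mu_j^\gamma/\cM(x_j)\le1/\cM_\tau(x_j)<1/m$
by $(\Lambda)$. So the maximum is attained at some $j$ with $\tau x_j=x_j$. This forces $\mu_j=1$ and
$x_j\in Z$.

\medbreak\noindent\emph{The case $p=2$, $\alpha>n$.}
Here $\cM_\tau=\cM$, $\kappa_\eps=c_0\eps^n$ and
\begin{equation}\label{eq:Kdiag}
 K(x,x)=c_0V(x)^2/\cM(x).
\end{equation}
We may assume that $\eps^{-n}f_\eps\,dx$ converges to a measure $\varrho$ on $\bar\Lambda$. Then
$V\varrho\le\mu$, and by Lemma~\ref{lem:K}
\[
 \lim D_\eps(f_\eps)=\frac1{c_0}\iint K\,d\varrho\,d\varrho
 \le\Bigl(\int\cM^{-1/2}V\,d\varrho\Bigr)^2\le\frac1m .
\]
By \eqref{eq:low} both inequalities are equalities. The first shows that $\varrho$ is carried by one
sphere. The second shows that this sphere lies in $Z$ and that $V\varrho$ has mass $1$.
\end{proof}

\begin{proposition}[Uniform bounds]\label{prop:bound}
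Let $v_\eps$ be critical points of $\Phi_\eps$ on $\Sigma_\eps$ with $\liminf\Phi_\eps(v_\eps)>0$. Then, for
$\eps$ small, $v_\eps\le C$ and $W_\eps\le C$ in $\R^N$, and $\int v_\eps^2\ge c\eps^n$. If $(v_\eps)$ is
localized at $x_0$, then for every $\delta>0$
\[
 v_\eps\to0\quad\text{uniformly in }\Lambda\cap\Omega_\delta,\qquad
 \text{where }\Omega_\delta=\{x\in\R^N:d(x,x_0)\ge\delta\}.
\]
\end{proposition}

\begin{proof}
Let $T=\max\{1,\sup_\Lambda v_\eps\}$, so that $g_\eps(v_\eps)\le T^{p-1}$ in $\R^N$. The multipliers
$\lambda_\eps$ are bounded. By \eqref{eq:pot} and \eqref{eq:out}, for $0<t\le1$,
\begin{equation}\label{eq:W}
 \norm{W_\eps}_\infty\le C\bigl(T^pt^{\bar\beta}+t^{-(n-\bar\beta)/2}\bigr).
\end{equation}
We have $-\eps^2\Delta v_\eps\le\norm{W_\eps}_\infty T^{p-1}$. For $x\in\Lambda$, each sphere $S_y$ meets
$B(x,\eps t)$ in a set of $k$-dimensional measure at most $C(\eps t)^k$. The mean value inequality on this
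ball and H\"older's inequality therefore give
\begin{equation}\label{eq:mean}
 v_\eps(x)\le Ct^{-n/q}\,[\chi_{\{d(\cdot,x)<\eps\}}v_\eps]_q+t^2\norm{W_\eps}_\infty T^{p-1}.
\end{equation}
Let $A>1$. If $T\ge A$, take $t=(A/T)^{q/n}$. Then $t^{-(n-\bar\beta)/2}=A^{-p}T^pt^{\bar\beta}$, and
\eqref{eq:W} and \eqref{eq:mean} yield
\[
 T\le CT/A+C_A\,T^{2p-1-q(\bar\beta+2)/n}.
\]
The last exponent is less than $1$, because $(n-2)p<n+\bar\beta$. Choosing $A\ge2C$, we find that $T$ is
bounded. So is $W_\eps$, by \eqref{eq:W}. The right-hand side of \eqref{eq:P} is now at most $C$, and
testing with $(v_\eps-C/V_0)_+$ gives $v_\eps\le C/V_0$ in $\R^N$.

By \eqref{eq:approx} and \eqref{eq:HLS}, $[\chi_\Lambda v_\eps]$ is bounded away from $0$. The exponents
which occur in $[\,\cdot\,]$ are at least $2$ and $v_\eps$ is bounded, so $[v_\eps]_2\ge c$.

If $(v_\eps)$ is localized at $x_0$, then by \eqref{eq:HLS} and \eqref{eq:cut} the bracket in
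\eqref{eq:mean} tends to $0$, uniformly for $x\in\Lambda\cap\Omega_\delta$. We let first $\eps\to0$ and then
$t\to0$.
\end{proof}

\section{Barrier functions}\label{sec:bar}

In this section $(v_\eps)$ is localized at $x_0\in\Lambda$. When $p=2$ and $\alpha>n$, we also assume that
\begin{equation}\label{eq:shield}
 V>V(x_0)U_{x_0}\quad\text{in }\R^N\setminus S_{x_0}.
\end{equation}
Our goal is the inequality $v_\eps\le h_\eps$. Constants may now depend on $\delta$.

\subsection{Comparison functions}
As in \cite{BDV}, we use hyperbolic cosines.

\begin{lemma}\label{lem:cosh}
Let $c>0$ and $F\ge0$ be constants. If $0\le v\le C_0$ and $-\eps^2\Delta v+cv\le F$ in $B(x,R)$, then
\[
 v(x)\le F/c+2NC_0\exp\bigl(-\sqrt{c/N}\,R/\eps\bigr).
\]
\end{lemma}

\begin{proof}
The function $\Psi(y)=\sum_{i=1}^N\cosh(\sqrt c\,(y_i-x_i)/\eps)$ solves $\eps^2\Delta\Psi=c\Psi$. It
satisfies $\Psi(x)=N$ and $\Psi\ge\frac12\exp(\sqrt{c/N}R/\eps)$ on $\partial B(x,R)$. By the maximum
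principle, $v\le F/c+2C_0\exp(-\sqrt{c/N}R/\eps)\Psi$ in $B(x,R)$.
\end{proof}

\subsection{Decay away from the sphere}

\begin{proposition}\label{prop:exp}
If $p\ge2$, then for each $\delta>0$ and $\eps$ small, $v_\eps(x)\le C\exp(-c\,d(x,x_0)/\eps)$ in
$\Omega_{2\delta}$.
\end{proposition}

\begin{proof}
We claim that for some $c>0$ and all small $\eps$,
\begin{equation}\label{eq:lin}
 -\eps^2\Delta v_\eps+cv_\eps\le0\quad\text{in }\Omega_\delta .
\end{equation}
The result then follows from Lemma~\ref{lem:cosh} with $R=d(x,x_0)/2$.

If $p>2$, then $W_\eps g_\eps(v_\eps)\le C\min\{v_\eps,2h_\eps\}^{p-2}v_\eps$. By
Proposition~\ref{prop:bound} and the definition of $h_\eps$, the coefficient of $v_\eps$ tends to $0$
uniformly in $\Omega_\delta$. This gives \eqref{eq:lin}.

If $p=2$, then $g_\eps(v_\eps)\le v_\eps$, and we have to bound $W_\eps$. Suppose first that $\alpha\le n$. We
split $G_\eps(v_\eps)$ into its parts on $\R^N\setminus\Lambda$, on $\Lambda\cap\Omega_{\delta/2}$ and on
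$\Lambda\setminus\Omega_{\delta/2}$. The first contributes $o(1)$ to $W_\eps$ by \eqref{eq:out}. So does the
second, by \eqref{eq:pot} with $t=1$, Proposition~\ref{prop:bound} and \eqref{eq:cut}. In $\Omega_\delta$ the
third contributes at most $C\eps^n/\kappa_\eps=o(1)$. Thus $W_\eps\to0$ uniformly in $\Omega_\delta$.

Suppose finally that $p=2$ and $\alpha>n$. Every limit $\varrho$ of $\eps^{-n}\chi_\Lambda v_\eps^2\,dx$
satisfies $V\varrho\le\sigma_{x_0}$, and $\lambda_\eps\to\cM(x_0)$. The kernel $K$ is continuous on
$\R^N\times Y$ and vanishes at infinity. Using \eqref{eq:out} and \eqref{eq:Kdiag} we obtain, uniformly in
$\R^N$,
\[
 W_\eps\le\frac{\cM(x_0)}{c_0V(x_0)}K(\cdot,x_0)+o(1)=V(x_0)U_{x_0}+o(1).
\]
By \eqref{eq:shield}, $(V)$ and the decay of $U_{x_0}$, the function $V-V(x_0)U_{x_0}$ has a positive
infimum on $\Omega_\delta$. This proves \eqref{eq:lin}.
\end{proof}

For $p<2$ the nonlinearity is not dominated by a linear term, and we iterate the comparison.

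\begin{proposition}\label{prop:alg}
If $p<2$, there is $a'>n/2$ such that for each $\delta>0$ and $\eps$ small,
$v_\eps(x)\le C\eps^{a'}(1+\abs x)^{-b}$ in $\Omega_{4\delta}$.
\end{proposition}

\begin{proof}
By Young's inequality,
\begin{equation}\label{eq:young}
 -\eps^2\Delta v_\eps+\tfrac12V_0v_\eps\le CW_\eps^{1/(2-p)}\quad\text{in }\R^N .
\end{equation}
Let $s=(np/2-\alpha)/(2-p)$. The inequality $np>n+\alpha$ means that $s>n/2$. Fix $\theta\in(0,1)$ with
$a':=(1-\theta)s>n/2$, and set $\ell=\eps^\theta$. For $\rho\ge\delta$ let
$T(\rho)=\sup_{\Lambda\cap\Omega_\rho}v_\eps$, with the value $0$ if this set is empty.

Let $x\in\Omega_{\rho+\ell}$ and $0<t\le\ell/\eps$. We estimate $W_\eps(x)$ by \eqref{eq:Kbound}. In
$\Lambda$, where $d(\cdot,x)<\eps t$ we use $v_\eps\le T(\rho)$. In the rest of $\Lambda$ we use H\"older's
inequality and $[v_\eps]_2\le C$. Outside $\Lambda$ we use \eqref{eq:out}. This gives
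\[
 W_\eps(x)\le C\bigl(T(\rho)^pt^\alpha+t^{\alpha-np/2}+\eps^{np/2-\alpha}\bigr).
\]
With $t=\min\{T(\rho)^{-2/n},\ell/\eps\}$ we obtain
\begin{equation}\label{eq:iter}
 W_\eps^{1/(2-p)}\le C\bigl(T(\rho)^{2s/n}+\eps^{a'}\bigr)\quad\text{in }\Omega_{\rho+\ell},
\end{equation}
with $C$ independent of $\rho$. By \eqref{eq:young} and Lemma~\ref{lem:cosh} with $R=\ell$, the same bound
holds for $T(\rho+2\ell)$. Since $2s/n>1$ and $T(\rho)\le T(\delta)\to0$, for $\eps$ small
\[
 T(\rho+2\ell)\le\tfrac12T(\rho)+C\eps^{a'}\qquad\text{for all }\rho\ge\delta .
\]
After $\lfloor\delta/(2\ell)\rfloor$ steps we get $T(2\delta)\le C\eps^{a'}$. By \eqref{eq:iter},
$W_\eps^{1/(2-p)}\le C\eps^{a'}$ in $\Omega_{3\delta}$. Outside a fixed large ball, \eqref{eq:mass} and
\eqref{eq:out} give $W_\eps\le C\eps^{np/2-\alpha}\abs x^{\alpha-N}$. Altogether
\[
 W_\eps^{1/(2-p)}\le C\eps^{a'}(1+\abs x)^{-b}\quad\text{in }\Omega_{3\delta}.
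\]
For $x\in\Omega_{4\delta}$ we apply Lemma~\ref{lem:cosh} once more with $R=c(1+\abs x)$, where
$c\le\frac12$ is so small that $B(x,R)\subset\Omega_{3\delta}$.
\end{proof}

\subsection{Removing the penalization}

\begin{proposition}\label{prop:true}
For $\eps$ small, $u_\eps=(\lambda_\eps/\kappa_\eps)^{1/(2p-2)}v_\eps$ solves \eqref{eq:C}. These solutions
concentrate on $S_{x_0}$ and satisfy the estimates of Theorem~\ref{th:main}.
\end{proposition}

\begin{proof}
In $\Lambda$ we have $v_\eps\le C\le h_\eps$. Choose $\delta$ with
$\R^N\setminus\Lambda\subset\Omega_{4\delta}$. Propositions~\ref{prop:exp} and~\ref{prop:alg} give
$v_\eps\le h_\eps$ outside $\Lambda$. Hence $g_\eps(v_\eps)=v_\eps^{p-1}$ and $G_\eps(v_\eps)=v_\eps^p$, and by
homogeneity \eqref{eq:P} becomes \eqref{eq:C} for $u_\eps$.

We know that $\int v_\eps^2\ge c\eps^n$. For every $\delta>0$, $\eps^{-n}v_\eps^2\to0$ in
$L^1(\Omega_\delta)$ because $\mu_\eps\to\sigma_{x_0}$, and in $L^\infty(\Omega_\delta)$ by the two
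propositions. Since $v_\eps$ is cylindrical, $u_\eps$ concentrates on $S_{x_0}$. For $p\ge2$, the factor
$\kappa_\eps^{-1/(2p-2)}$ is absorbed by the exponential. For $p<2$, it leaves a positive power of $\eps$,
because $\alpha/(2p-2)<n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $v_\eps$ maximize $\Phi_\eps$ on $\Sigma_\eps$, and define $u_\eps$ as in Proposition~\ref{prop:true}. By
Proposition~\ref{prop:loc} and $(U)$, every sequence $\eps\to0$ has a subsequence to which
Proposition~\ref{prop:true} applies, with $x_0\in Z$. In particular there is no sequence $\eps\to0$ along
which $u_\eps$ fails to solve \eqref{eq:C}.
\end{proof}

\section{The quadratic long-range case}\label{sec:quad}

We now take $p=2$ and $\alpha>n$, so that $\cM=\abs{x''}^{N-\alpha}V^2$. We use two classical facts. If
$v>0$ solves $-\eps^2\Delta v+(V-W)v=0$ in an open set $O$, then testing with $\psi^2/v$ gives
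\begin{equation}\label{eq:AAP}
 \int W\psi^2\le\int\bigl(\eps^2\abs{\nabla\psi}^2+V\psi^2\bigr)\qquad\text{for all }\psi\in C_c^\infty(O).
\end{equation}
Obstructions to concentration at points were derived from this inequality in \cite{MVS2}. Next, if $X$ is a
smooth compactly supported vector field, then an integration by parts gives
\begin{equation}\label{eq:Poh}
 \Bigl\lvert\int\Delta v\,(2X\cdot\nabla v+v\dive X)\Bigr\rvert\le C_X\int\bigl(\abs{\nabla v}^2+v^2\bigr).
\end{equation}
Note also that $v\,(2X\cdot\nabla v+v\dive X)=\dive(v^2X)$.

\subsection{Necessary conditions}
The next statement contains Theorem~\ref{th:SN}(b).

\begin{proposition}\label{prop:nec}
Assume $(V)$, $p=2$ and $\alpha>n$. If cylindrical solutions $u_\eps$ of \eqref{eq:C} concentrate on
$S_{x_0}$ along a sequence $\eps\to0$, then
\[
 V\ge V(x_0)U_{x_0}\ \text{ in }\R^N,\qquad\int u_\eps^2\to\frac{V(x_0)}{K(x_0,x_0)},\qquad
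 \eps^2\int\abs{\nabla u_\eps}^2\to0 .
\]
If $V$ is of class $C^1$ near $S_{x_0}$, then also $\nabla\cM(x_0)=0$.
\end{proposition}

\begin{proof}
Put $M_\eps=\int u_\eps^2$, $\varrho_\eps=u_\eps^2/M_\eps$ and $W_\eps=I_\alpha*u_\eps^2$. The kernel $K(x,y)$
is continuous for $y$ near $S_{x_0}$, and away from $S_{x_0}$ we have $\varrho_\eps\to0$ in
$L^1\cap L^\infty$. Hence $W_\eps/M_\eps\to K(\cdot,x_0)$ uniformly in $\R^N$. By \eqref{eq:AAP}, $M_\eps$ is
bounded, and each of its limit points $M$ satisfies $MK(\cdot,x_0)\le V$. Testing the equation with
$u_\eps$ gives, along the corresponding subsequence,
\[
 \frac{\eps^2}{M_\eps}\int\abs{\nabla u_\eps}^2+\int V\varrho_\eps=\int W_\eps\varrho_\eps
 \longrightarrow MK(x_0,x_0)\le V(x_0)\le\liminf\int V\varrho_\eps .
\]
The first three assertions follow.

Since $W_\eps$ is bounded, $u_\eps$ is locally bounded. As $\alpha>1$, $W_\eps$ is of class $C^1$. Let $X$ be
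supported near $S_{x_0}$. We multiply the equation by $2X\cdot\nabla u_\eps+u_\eps\dive X$. By
\eqref{eq:Poh},
\begin{align*}
 \int X\cdot\nabla V\,u_\eps^2+o(1)&=\int X\cdot\nabla W_\eps\,u_\eps^2\\
 &=\frac12\iint\bigl(X(x)-X(y)\bigr)\cdot\nabla I_\alpha(x-y)\,u_\eps(x)^2u_\eps(y)^2\,dx\,dy .
\end{align*}
The last kernel is bounded by $CI_\alpha(x-y)$. So the pairs in which $x$ or $y$ lies outside a given
neighbourhood of $S_{x_0}$ contribute $o(1)$. Taking $X$ constant near $S_{x_0}$ gives
$\nabla_{x'}V(x_0)=0$. Taking $X(x)=x$ near $S_{x_0}$ gives $x_0\cdot\nabla V(x_0)=-\frac{N-\alpha}2V(x_0)$.
Together these identities say that $\nabla\cM(x_0)=0$.
\end{proof}

\subsection{Local maxima for the Schr\"odinger--Newton equation}
It remains to prove Theorem~\ref{th:SN}(a) when $r_*$ is a strict local maximum of $\cM(r)=rV(r)^2$. Now
$N=3$, $k=2$ and $n=1$. Assumption $(\Lambda)$ on the minimum points was used only in
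Proposition~\ref{prop:loc}. By Proposition~\ref{prop:true}, it is therefore enough to find critical points
of $\Phi_\eps$ that are localized on the sphere of radius $r_*$.

We use the variable $\xi=1/\abs x$ and write $V(x)=\tilde V(\xi)$. By Newton's theorem,
$K=\frac1{4\pi}\min\{\xi,\xi'\}$ and $\kappa_\eps=\eps/(4\pi)$. Choose $\Lambda=\{r_1<\abs x<r_2\}$, with
$r_1<r_*<r_2$, so thin that $V$ is $C^1$ near $\bar\Lambda$, that $r_*$ is the only maximum point of $\cM$
in $[r_1,r_2]$, and that the oscillation $\omega$ of $\tilde V'$ on $[1/r_2,1/r_1]$ satisfies
\begin{equation}\label{eq:thin}
 \omega<V_0r_1/4 .
\end{equation}
For a probability measure $\nu$ on $[1/r_2,1/r_1]$, let $\bar\xi$ be its mean and let
$\Theta=\iint\abs{\xi-\xi'}\,d\nu\,d\nu$. Since $\int\abs{\xi-\bar\xi}\,d\nu\le\Theta$,
\begin{equation}\label{eq:nu}
\begin{gathered}
 \iint\min\{\xi,\xi'\}\,d\nu\,d\nu=\bar\xi-\frac\Theta2,\\
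 \Bigl\lvert\int\tilde V\,d\nu-\tilde V(\bar\xi)\Bigr\rvert\le\omega\Theta,\qquad
 \Bigl\lvert\int(\xi-\bar\xi)\tilde V'\,d\nu\Bigr\rvert\le\omega\Theta .
\end{gathered}
\end{equation}
For $v\in\Sigma_\eps$ with $\chi_\Lambda v_+\ne0$, we write the image of $\eps^{-1}\chi_\Lambda v_+^2\,dx$ under
$\xi$ as $M\nu$, where $M>0$ and $\nu$ is a probability measure.

\begin{lemma}\label{lem:mp}
For $\eps$ small, $\Phi_\eps$ has a critical point $v_\eps$ on $\Sigma_\eps$, and
$\Phi_\eps(v_\eps)\to1/\cM(r_*)$.
\end{lemma}

\begin{proof}
On $\Sigma_\eps$ we have $M\int\tilde V\,d\nu\le1$. By \eqref{eq:nu} and \eqref{eq:thin},
\[
 \Bigl(\int\tilde V\,d\nu\Bigr)^2\ge\tilde V(\bar\xi)^2\Bigl(1-\frac{2\omega\Theta}{V_0}\Bigr)
 \ge\tilde V(\bar\xi)^2\Bigl(1-\frac\Theta{2\bar\xi}\Bigr).
\]
So \eqref{eq:approx} gives, uniformly,
\begin{equation}\label{eq:bary}
 \Phi_\eps(v)=M^2\Bigl(\bar\xi-\frac\Theta2\Bigr)+o(1)\le\frac1{\cM(1/\bar\xi)}+o(1).
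\end{equation}
Fix $r_1<r_-<r_*<r_+<r_2$ and a nonzero $w\in C_c^\infty(\R)$, $w\ge0$. Let $v_{\eps,r}\in\Sigma_\eps$ be the
positive multiple of $w((\abs x-r)/\sqrt\eps)$. Its kinetic energy is negligible and the truncation does not
affect it. Hence $\Phi_\eps(v_{\eps,r})\to1/\cM(r)$, uniformly for $r\in[r_-,r_+]$.

Let $c_\eps$ be the supremum, over all paths in $\Sigma_\eps$ from $v_{\eps,r_-}$ to $v_{\eps,r_+}$, of the
minimum of $\Phi_\eps$ along the path. The path $r\mapsto v_{\eps,r}$ shows that
$\liminf c_\eps\ge1/\cM(r_*)$. On any path along which $\Phi_\eps\ge1/(2\cM(r_*))$, the function
$\chi_\Lambda v_+$ is never zero, by \eqref{eq:approx}. So $\bar\xi$ is continuous along the path and takes
the value $1/r_*$. By \eqref{eq:bary}, $c_\eps\to1/\cM(r_*)<1/\cM(r_\pm)$. The mountain pass theorem for
$-\Phi_\eps$ on $\Sigma_\eps$ and Proposition~\ref{prop:pen} show that $c_\eps$ is a critical value.
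\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:SN}]
Let $v_\eps$ be given by Lemma~\ref{lem:mp}, with associated $M_\eps$ and $\nu_\eps$. Along a subsequence of
any sequence $\eps\to0$, we have $M_\eps\to M>0$, $\nu_\eps\to\nu$ and $\lambda_\eps\to\lambda>0$. Then
\[
 W_\eps\to W:=\lambda M\int\min\{\xi,\xi'\}\,d\nu(\xi')\quad\text{uniformly in }\bar\Lambda .
\]
From now on $\bar\xi$ and $\Theta$ refer to the limit $\nu$.

By Proposition~\ref{prop:bound}, $g_\eps(v_\eps)=v_\eps$ in $\Lambda$. Thus \eqref{eq:AAP} gives $W\le V$ in
$\bar\Lambda$. Outside $\Lambda$ we have $W_\eps g_\eps(v_\eps)\le C\eps^3(1+\abs x)^{-3}$. Testing \eqref{eq:P}
with $v_\eps$, we obtain
\[
 1=\eps^{-1}\int_\Lambda W_\eps v_\eps^2+o(1)\le\eps^{-1}\int_\Lambda Vv_\eps^2+o(1).
\]
Since $\norm{v_\eps}_\eps=1$, it follows that
\begin{equation}\label{eq:kin}
 \eps\int\abs{\nabla v_\eps}^2+\eps^{-1}\int_{\R^3\setminus\Lambda}Vv_\eps^2\to0,\qquad
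 \int W\,d\nu=\int\tilde V\,d\nu=\frac1M .
\end{equation}
In particular $\lambda M(\bar\xi-\Theta/2)\ge V_0$, so that $\lambda M\ge V_0r_1$.

We now show that self-attraction prevents the limit from being spread over several spheres. Let $X$ be a
smooth radial vector field supported near $\bar\Lambda$, with $X\cdot\nabla\xi=\xi-\bar\xi$ on $\bar\Lambda$.
Since $\bar\xi\in[1/r_2,1/r_1]$, the outward normal component $X_{\rm n}$ of $X$ on $\partial\Lambda$ is
nonnegative. We multiply \eqref{eq:P} by $\eps^{-1}(2X\cdot\nabla v_\eps+v_\eps\dive X)$ and integrate. By
\eqref{eq:Poh} and \eqref{eq:kin}, the Laplacian contributes $o(1)$, and so does the right-hand side outside
$\Lambda$. Hence $\eps^{-1}\int(V-\chi_\Lambda W_\eps)\dive(v_\eps^2X)\to0$. Integrating by parts and using
\eqref{eq:kin} again,
\begin{equation}\label{eq:force}
 \eps^{-1}\int_\Lambda X\cdot\nabla(V-W_\eps)\,v_\eps^2
 =-\eps^{-1}\int_{\partial\Lambda}W_\eps v_\eps^2X_{\rm n}+o(1)\le o(1).
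\end{equation}
By \eqref{eq:nu}, the term containing $V$ has a limit $\ge-M\omega\Theta$. The part of $W_\eps$ generated
outside $\Lambda$ tends to $0$ in $C^1(\bar\Lambda)$, and $\nu_\eps$ has no atoms. Therefore
\begin{align*}
 \eps^{-1}\int_\Lambda X\cdot\nabla W_\eps\,v_\eps^2
 &=\lambda_\eps M_\eps^2\iint_{\xi<\xi'}(\xi-\bar\xi)\,d\nu_\eps\,d\nu_\eps+o(1)\\
 &=\frac{\lambda_\eps M_\eps^2}2\iint\bigl(\min\{\xi,\xi'\}-\bar\xi\bigr)\,d\nu_\eps\,d\nu_\eps+o(1)
 \longrightarrow-\frac{\lambda M^2\Theta}4 .
\end{align*}
Thus \eqref{eq:force} yields $(V_0r_1/4-\omega)\Theta\le0$, and $\Theta=0$ by \eqref{eq:thin}.

So $\nu$ is the Dirac mass at $1/\bar r$ for some $\bar r\in[r_1,r_2]$. By \eqref{eq:kin}, $M=1/V(\bar r)$
and $\mu_\eps$ converges narrowly to the uniform probability measure on $\{\abs x=\bar r\}$. The equality in
\eqref{eq:bary} gives $\Phi_\eps(v_\eps)\to1/\cM(\bar r)$. Hence $\cM(\bar r)=\cM(r_*)$ and $\bar r=r_*$.
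The family $(v_\eps)$ is therefore localized on $S$. Since \eqref{eq:shieldSN} is exactly
\eqref{eq:shield}, Proposition~\ref{prop:true} concludes the proof.
\end{proof}

\end{document}
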